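\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Transverse instability of matter-wave gap solitons in a three-dimensional condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two-dimensional gap solitons of a repulsive Bose-Einstein condensate in a square optical lattice are unstable when the atoms move freely in the third direction. For every depth $V_0\ge 3/2$, this holds throughout the lower half of the first gap, for all real solitons and all smooth families of complex ones. In deep lattices it extends to every relative position in the gap, with at most one exception. In a one-dimensional lattice, every soliton in the lower half of any finite gap is unstable. The proofs treat the full Gross-Pitaevskii equation and assume no Fermi golden rule condition.
\end{abstract}

\maketitle

An optical lattice allows a Bose-Einstein condensate (BEC) with repulsive interactions to form bright solitons, whose chemical potential lies in a gap of the Bloch spectrum. Such {\em gap solitons} have been observed in a one-dimensional (1D) lattice \cite{exp}. Ostrovskaya and Kivshar \cite{OK} found them numerically in a 2D square lattice and reported that the strongly localized ones are stable within the 2D model. Their existence has since been proved \cite{Pankov,DPS}. Reference \cite{OK} singled out, and left open, the question of whether a 2D soliton survives in a 3D cloud.

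This is a problem of transverse stability. The general criterion of Rousset and Tzvetkov \cite{RT} does not apply, because the bands below the gap give the energy infinitely many negative directions. For 1D lattices, instability through transverse excitations was found numerically in Ref.~\cite{HOM}. Proofs are available for reduced models: the coupled-mode equations \cite{PS} and the discrete equation \cite{PY}. The closest result is that of Pelinovsky and Yang \cite{PY}. They proved that the fundamental 1D discrete soliton, at weak intersite coupling, is destabilized by a resonance between a localized mode and a continuum of opposite energy. Resonance arguments of this kind require a nonzero golden-rule coefficient \cite{CPV}, which is hard to verify for a profile that is not known explicitly. Moreover, reduced models can mislead: in the continuous equation, transversely {\em stable} stripe solitons were found numerically near the upper edge of the first gap \cite{YGMC}.

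In this Letter we prove instability in the continuous equation, without any knowledge of the soliton profile. We show that stability would force the phonon of the soliton to enter the lower Bloch band without radiating. Analytic continuation then removes the exponential tails of the soliton itself, and the soliton has to vanish.

The condensate obeys the Gross-Pitaevskii equation, in the units of Ref.~\cite{OK},
\begin{equation}\label{gp}
i\partial_t\Psi=\left[-\tfrac12\nabla^2+V+|\Psi|^2\right]\Psi .
\end{equation}
We take $V=U(x)$ (1D lattice) or $V=U(x)+U(y)$ (square lattice), with $U$ smooth, real and of period $\ell$. We neglect the magnetic trap in all directions, including $z$. Put $H=-\frac12\nabla_\perp^2+V-\mu$, where $\nabla_\perp$ acts on the lattice coordinates $\bm r$, and let $(-a,b)\ni0$ be a finite gap of its spectrum $\sigma(H)$. A gap soliton is a state $e^{-i\mu t}\phi(\bm r)$ with
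\[
(H+|\phi|^2)\phi=0,\qquad 0\neq\phi\in H^2 .
\]
It is smooth and decays exponentially \cite{Pankov}. We call it {\em regular} if it is real up to a constant phase, or if it belongs to a family that is differentiable in $\mu$ in $H^2$. The second case admits vortices. All 1D solitons are regular, since the Wronskian of their real and imaginary parts vanishes.

The perturbation $\phi\to\phi+ue^{ikz-i\omega t}+\bar v e^{-ikz+i\bar\omega t}$ gives, for $w=(u,v)$,
\begin{equation}\label{bdg}
Lw=\begin{pmatrix}p&0\\0&q\end{pmatrix}w,\qquad L=H+P,\qquad
P=\begin{pmatrix}2|\phi|^2&\phi^2\\ \bar\phi^2&2|\phi|^2\end{pmatrix},
\end{equation}
where $p=\omega-k^2/2$ and $q=-\omega-k^2/2$. The soliton is {\em unstable at} a real wavenumber $k$ if Eq.~(\ref{bdg}) has a nonzero $H^2$ solution with ${\rm Im}\,\omega>0$.

Let $[e_1,e_2],[e_3,e_4],\dots$ be the bands of $h=-\frac12\partial_x^2+U$, and set $W=e_2-e_1$, $G=e_3-e_2$. The first gap of the square lattice is $2e_2<\mu<e_1+e_3$. In it $a=\mu-2e_2$, $b=e_1+e_3-\mu$, and $a+b=G-W$.

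\medskip\noindent
{\bf Theorem 1.} {\em Let $a\le b$. A soliton is unstable at some $k$ with $0<k^2<a$ in each of the following cases.

(i) The lattice is one-dimensional. The gap and the soliton are arbitrary.

(ii) The lattice is square, $G\ge2W$, and the soliton is regular and lies in the first gap.

\noindent For $U=V_0\sin^2x$, the condition $G\ge 2W$ holds for all $V_0\ge3/2$.}

\medskip\noindent
{\bf Theorem 2.} {\em Let $V=V_0(\sin^2x+\sin^2y)$. There is a number $s_*\in[2/3,1]$ with the following property. For every compact $T\subset[0,1)\setminus\{s_*\}$ and all sufficiently large $V_0$, every regular soliton in the first gap with $a/(a+b)\in T$ is unstable at some $k$ with $0<k^2<a$.}
\medskip

Neither theorem restricts the number of atoms or of occupied wells. At the depth $V_0=5$ used in Ref.~\cite{OK}, the Mathieu characteristic values place the first gap at about $2.92<\mu<5.17$. Theorem 1 thus covers the fundamental soliton at $\mu=3.5$ and both two-peak states at $\mu=4.0$ shown there.

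We argue by contradiction. Call $(p,q)\in\mathbb C^2$ a {\em mode} if Eq.~(\ref{bdg}) has a nonzero $H^2$ solution. Until both theorems are proved we assume:
\begin{equation}\label{S}
\text{there is no mode with ${\rm Im}\,p>0$ and $p+q\in(-a,0)$.}
\end{equation}
For $p,q\notin\sigma(H)$ put $R={\rm diag}[(H-p)^{-1},(H-q)^{-1}]$. Then $PR$ is Hilbert-Schmidt, and the modes are the zeros of the analytic function $D(p,q)=\det_2(1+PR)$.

Both components of a mode are nonzero. If one vanished, the other would solve a scalar Schr\"odinger equation and vanish on the open set $\{\phi\ne0\}$, contrary to unique continuation. Since $L$ is self-adjoint,
\begin{equation}\label{sign}
{\rm Im}\,p\,\|u\|^2+{\rm Im}\,q\,\|v\|^2=0 .
\end{equation}
So $p$ and $q$ are either both real or lie in opposite half-planes.

Let $Z$ be the set of modes with $p\notin\sigma(H)$ that have a solution with $\|u\|\ge\|v\|$. For ${\rm Im}\,p>0$ this inequality means ${\rm Im}\,q\le-{\rm Im}\,p$. We need two properties of $Z$.

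First, $Z$ is closed in $\{p\notin\sigma(H)\}$. Along a convergent sequence of modes, normalize $\|u\|=1$. A subsequence of the $w$'s converges weakly in $H^2$, and $u=-(H-p)^{-1}(Pw)_1$ converges strongly. The limit is a solution with $\|u\|=1\ge\|v\|$.

Second, for fixed real $p$ the slice $\{q:(p,q)\in Z\}$ is real and has no finite accumulation point. Indeed, the components $v$ belonging to different $q$ are orthogonal. At an accumulation point the limit above would have $v=0$, which is impossible.

We also use Rellich's lemma \cite{Kato}: if a monic polynomial has coefficients analytic in $p$, and only real roots for real $p$, then its roots can be labelled as analytic functions near each real $p$.

Call $Q$ a {\em branch} on an open interval $I\subset\mathbb R\setminus\sigma(H)$ if it is analytic near $I$, real on $I$, and
\[
(p,Q(p))\ \text{is a mode with}\ {\rm Im}\,Q(p)<-{\rm Im}\,p
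\]
for all $p$ near $I$ with ${\rm Im}\,p>0$. A branch satisfies $Q'\le-1$. The phonon branches start from the phase mode $n=(\phi,-\bar\phi)\in\ker L$.

\medskip\noindent
{\bf Lemma 1.} {\em For a regular soliton, $n$ is a finite linear combination of vectors $w_j(0)$ such that $w_j(p)$ solves Eq.~(\ref{bdg}) with $q=Q_j(p)$. Here $w_j$ and $Q_j$ are analytic near $0$, $Q_j(0)=0$, and $Q_j$ is a branch with $p+Q_j<0$ on some interval $(0,\delta)$.}

{\em Proof.} Let $\sigma_3={\rm diag}(1,-1)$. We first show that $\sigma_3n\perp\ker L$. On a differentiable family this follows from $L\partial_\mu(\phi,\bar\phi)=\sigma_3n$.

For real $\phi$, put $L_-=H+\phi^2$ and $L_+=H+3\phi^2$. If $w\in\ker L$, then $u+v\in\ker L_+$, so it suffices to show that $\ker L_+=0$. The compact operators $K_\pm(p)=\phi(L_\pm-p)^{-1}\phi$ satisfy $(1+2K_-)(1-2K_+)=1$. If $\ker L_+\neq0$, then $1-2K_+(-\epsilon)$ has a negative eigenvalue for small $\epsilon>0$, and so does its inverse $1+2K_-(-\epsilon)$. Take $p=-\epsilon+i\gamma$. The self-adjoint operator $1+K_-(p)+K_-(\bar p)$ tends to $1$ as $\gamma\to\infty$, so it has a null vector $g$ at some $\gamma>0$. Then $u=-(L_--p)^{-1}\phi g$ and $v=-(L_--\bar p)^{-1}\phi g$ satisfy $\phi(u+v)=g$ and solve Eq.~(\ref{bdg}) with $q=\bar p$. This contradicts (\ref{S}).

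Zero is an isolated eigenvalue of $L$ of finite multiplicity. Hence $L-\omega\sigma_3$ has analytic eigenvalues $\lambda_j(\omega)$ and eigenvectors $w_j$, with $\lambda_j(0)=0$ and with the $w_j(0)$ an orthonormal basis of $\ker L$ \cite{Kato}. They give modes $p=\lambda_j+\omega$, $q=\lambda_j-\omega$. Differentiating and pairing with $n$ yields
\[
\lambda_j'(0)\langle n,w_j(0)\rangle=-\langle\sigma_3n,w_j(0)\rangle=0 .
\]
So $\lambda_j'(0)=0$ for each $j$ that occurs in the expansion of $n$. We keep only these $j$.

No $\lambda_j$ vanishes identically. Otherwise $D(\omega,-\omega)$ would vanish in the whole upper half-plane, whereas $\|PR\|\to0$ as $\omega\to i\infty$. Thus $\lambda_j=c\omega^m+\dots$ with $c\ne0$ and $m\ge2$. By (\ref{S}), the $m$ small roots of $\lambda_j(\omega)=-k^2/2$ are real for small $k\neq0$. This forces $m=2$ and $c<0$. Taking $p$ as the parameter, we get $Q_j=-p+2cp^2+\dots$, which has the stated properties. $\square$

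\medskip
The next lemma continues a branch even where $Q$ meets the continuous spectrum.

\medskip\noindent
{\bf Lemma 2.} {\em Let $Q$ be a branch on an interval with right endpoint $p_0\notin\sigma(H)$. If $q_0=Q(p_0-)$ satisfies $-a<p_0+q_0<0$, then $Q$ extends as a branch across $p_0$.}

{\em Proof.} Choose a small $\epsilon$ such that the circle $|q-q_0|=\epsilon$ misses the slice of $Z$ at $p_0$. Since $Z$ is closed, the circle misses the slices at all $p$ in a disc $|p-p_0|<\delta<\epsilon$. For $p$ in the upper half of this disc, consider
\[
B_p=\{q:\ |q-q_0|<\epsilon,\ {\rm Im}\,q<-{\rm Im}\,p\}.
\]
The function $D(p,\cdot)$ is analytic on the closure of $B_p$. It has no zeros on the circular part of the boundary by the choice of $\delta$, and none on the straight part by (\ref{S}). Its zeros in $B_p$ are therefore the roots of a monic polynomial of fixed degree, with coefficients bounded and analytic in $p$.

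As $p$ approaches the real diameter, every limit of these roots lies in a slice of $Z$ and is real. The imaginary parts of the coefficients thus tend to zero. By Schwarz reflection the coefficients extend to the full disc, and the roots are real for real $p$. By Rellich's lemma the roots are analytic near $p_0$, and each is a branch. Just above the real axis and slightly to the left of $p_0$, we have $Q(p)\in B_p$. So $Q$ coincides with one of these branches. $\square$

\medskip
Suppose that $Q$ is a branch near $p_2>0$ and that
\begin{equation}\label{reach}
-a<Q(p_2)<-p_2,\qquad [\,p_2,\ p_2+Q(p_2)+a\,]\cap\sigma(H)=\emptyset .
\end{equation}
Since $Q'\le-1$, we have $-a<p+Q<0$ to the right of $p_2$ as long as $Q\ge-a$. Lemma 2 then continues $Q$ through a point $p_c$ of this interval at which $Q(p_c)=-a$.

We say that $Q_j$ {\em enters the band along} $\Gamma$ if the following holds. The path $\Gamma$ is simple and runs from $0$ to a real point $p_c$ in the closed upper half-plane. The function $Q_j$ continues analytically along $\Gamma$ and gives modes at all nearby $p$ with ${\rm Im}\,p>0$. Finally, $Q_j$ is a branch near $p_c$, and $Q_j(p_c)=-a$.

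To show that this is impossible, we need the decay rates of the lattice. Write the Hill discriminant of $h$ as $\Delta(\xi)=2\cosh\ell\kappa(\xi)$, and let $\alpha={\rm Re}\,\kappa\ge0$. The function $\alpha$ is continuous on $\mathbb C$, vanishes exactly on $\sigma(h)$, and decreases on $(-\infty,e_1]$. Let $\psi_1(x;\xi)$ and $\psi_2(x;\xi)$ be the solutions of $h\psi=\xi\psi$ with initial data $(1,0)$ and $(0,1)$. They are entire in $\xi$, and are $O(e^{(\alpha+\epsilon)|x|})$ for each $\epsilon>0$, locally uniformly in $\xi$ \cite{Eastham}. For the square lattice put
\[
\rho_0=\min_{\eta\in\sigma(h)}\alpha(\mu-\eta)>0 .
\]

\medskip\noindent
{\bf Lemma 3.} {\em In the first gap of the square lattice, the following two statements cannot both hold.

(A) Each $Q_j$ of Lemma 1 enters the band along a path on which $\alpha(\mu-e_2+Q_j)<2\rho_0$.

(B) $\alpha(\eta')+\alpha(\mu-\eta')\le\frac94\alpha(\mu-\eta)$ whenever $\eta\in\sigma(h)$ and $\eta'$ lies between $e_2$ and $\eta$.

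\noindent In a 1D lattice, the $Q_j$ cannot all enter the band along paths on which $\alpha(\mu+Q_j)<2\alpha(\mu)$.}

{\em Proof.} Assume (A) and (B). Put $f=|\phi|^2\phi$, and let $\rho_*>0$ be the supremum of those $\rho$ for which $|\phi|\le C_\rho e^{-\rho\max(|x|,|y|)}$. The tails of $\phi$ are governed by the matrix
\[
\Theta_{il}(\eta)=\iint\psi_i(x;\mu-\eta)\,\psi_l(y;\eta)\,f\,dx\,dy ,
\]
which is analytic wherever $\alpha(\eta)+\alpha(\mu-\eta)<3\rho_*$.

{\em Step 1: a decay estimate.} Let $0<\rho<3\rho_*$, and suppose that $\Theta(\eta)=0$ for all $\eta\in\sigma(h)$ with $\alpha(\mu-\eta)<\rho$. We claim that
\begin{equation}\label{decay}
e^{\rho x}\|\phi(x,\cdot)\|\le C\int e^{\rho x'}\|f(x',\cdot)\|\,dx' ,
\end{equation}
with norms in $L^2(dy)$ and with $C$ independent of $\rho$.

Expand $H\phi=-f$ in Bloch waves in $y$. The component of energy $\eta$ obeys $(h-\xi)\phi_\eta=-f_\eta$, with $\xi=\mu-\eta\notin\sigma(h)$. The Green function is $g(\max(x,x'),\min(x,x'))$. Here $g(x,x')$ is a normalized product $\psi_+(x)\psi_-(x')$ of the Floquet solutions decaying at $\pm\infty$. For all $x,x'$,
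\[
|g(x,x')|\le Ce^{\alpha(\xi)(x'-x)} .
\]
The constant is uniform for $\xi$ in compact parts of $\mu-\sigma(h)$. It is also uniform as $\xi\to-\infty$. Indeed, $m=\psi_\pm'/\psi_\pm$ is then periodic and obeys $m'+m^2=2(U-\xi)$. So $|m|$ lies between $\sqrt{2(\min U-\xi)}$ and $\sqrt{2(\max U-\xi)}$, which bounds both the periodic factors and the inverse Wronskian.

If $\alpha(\xi)\ge\rho$, the Green function is at most $Ce^{\rho(x'-x)}$ in modulus. If $\alpha(\xi)<\rho$, the hypothesis on $\Theta$ lets us subtract $g(x,x')$ from it. The resulting kernel is supported in $x'>x$ and is at most $2Ce^{\rho(x'-x)}$. Minkowski's inequality gives (\ref{decay}).

The same estimate holds for $x\to-x$, and local elliptic estimates turn it into a pointwise bound. Everything in this proof also applies with $x$ and $y$ exchanged. For $\rho\le\rho_0$ the hypothesis on $\Theta$ is empty. Hence $\rho_*\ge\min(\rho_0,3\rho_*)$, that is, $\rho_*\ge\rho_0$.

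{\em Step 2: $\Theta(\eta)=0$ for $\eta$ slightly below $e_2$.} Fix $Q=Q_j$ and its path $\Gamma$. By (A), there is $\beta<2\rho_0$ such that $\alpha(\mu-\eta+Q(p))<\beta$ for $p$ in a thin neighborhood of $\Gamma$ and $\eta$ near $e_2$. Take a real $p_1$ in this neighborhood, slightly to the right of $p_c$, so that $-a-W<Q(p_1)<-a$. Let $N$ consist of the part of the neighborhood with ${\rm Im}\,p>0$, together with small discs about $0$ and $p_1$. This set is connected.

Near the energy $Q(p_1)$ the spectrum of $H$ comes from one simple analytic band, which has no critical point at that energy. Between exponentially decaying weights the spectral density is therefore analytic there, and $(H-q)^{-1}$ continues analytically from ${\rm Im}\,q<0$ across $Q(p_1)$; see also Ref.~\cite{Gerard}. On the rest of $N$ we have $Q(p)\notin\sigma(H)$, by (\ref{sign}) and $Q(0)=0$. Let
\[
X=\{F=(F_1,F_2):\ e^{\beta|x|+\epsilon|y|}F\in L^2\}
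\]
with $\epsilon$ small. Since $P$ decays at every rate below $2\rho_0$, the operator $PR(p,Q(p))$ is compact on $X$ and analytic on $N$.

For ${\rm Im}\,p>0$ and for $p$ near $0$, the kernel of $1+PR$ consists of the vectors $F=Pw$, where $w=-RF$ solves Eq.~(\ref{bdg}). By analytic Fredholm theory, the kernel has constant dimension and local analytic bases outside a discrete subset of $N$. Moving $p_1$ slightly, we may assume that it is not in this subset. For $\eta$ slightly below $e_2$, define
\[
\tau(p)F=\iint\psi_i(x;\mu-\eta+Q(p))\,\psi_l(y;\eta)\,F_2\,dx\,dy .
\]
This is a bounded functional on $X$, analytic on $N$.

Let $F(p)$ be an analytic kernel vector near $p_1$. For ${\rm Im}\,p>0$ we have $\|v\|<\|u\|$, because $Q$ is a branch. Also $u=-(H-p)^{-1}F_1$ stays bounded as $p$ becomes real. Taking a weak limit, we find for each real $p$ near $p_1$ a function $v\in H^2$ with $(H-Q(p))v=-F_2$.

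If $\eta$ is close enough to $e_2$, then both $\eta$ and $\mu-\eta+Q(p)$ lie in $(e_1,e_2)$ for these $p$. The product $\psi_i\psi_l$ in $\tau$ is then annihilated by $H-Q(p)$, and it is bounded together with its gradient. Integrate by parts with a cutoff $\chi(\bm r/M)$, where $\chi=1$ on the unit disc. In at most two dimensions, the derivatives of this cutoff stay bounded in $L^2$ as $M\to\infty$. The error is thus $O(\|v\|_{L^2(|\bm r|>M)})\to0$, and $\tau(p)F(p)=0$.

By the identity theorem, $\tau$ annihilates the kernel throughout $N$, outside the discrete subset. In particular $\tau(p)Pw_j(p)=0$ near $0$, and by continuity at $0$. Lemma 1 gives $\tau(0)Pn=0$. Since $(Pn)_2=-\bar f$, complex conjugation yields $\Theta(\eta)=0$.

{\em Step 3: the soliton vanishes.} We continue $\Theta$ along the complex Fermi curve, a device used by Kuchment and Vainberg \cite{KV} to exclude embedded eigenvalues. Suppose that $\rho_*<\infty$, and put $\rho=\frac54\rho_*$. Let $\eta\in\sigma(h)$ satisfy $\alpha(\mu-\eta)<\rho$. By (B), on the closed interval between $e_2$ and $\eta$,
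\[
\alpha(\eta')+\alpha(\mu-\eta')<\tfrac{45}{16}\rho_*<3\rho_* .
\]
So $\Theta$ is analytic near this interval, and $\Theta(\eta)=0$ by Step 2. Step 1 now gives $\rho_*\ge\rho$, a contradiction.

Therefore $\rho_*=\infty$, $\Theta\equiv0$, and (\ref{decay}) holds for every $\rho>0$. Choose $x_0$ with $C\int_{x_0}^\infty\sup_y|\phi|^2dx\le\frac12$. The part of the integral over $x'>x_0$ can then be absorbed in the finite supremum of the left side:
\[
\sup_x e^{\rho(x-x_0)}\|\phi(x,\cdot)\|\le2C\int_{-\infty}^{x_0}\|f(x',\cdot)\|\,dx' .
\]
Letting $\rho\to\infty$ gives $\phi=0$ for $x>x_0$. By unique continuation $\phi\equiv0$, which is absurd.

In a 1D lattice, omit $y$, $\eta$ and $\psi_l$, put $\rho_0=\alpha(\mu)$, and use the band just below $\mu$. Step 2 gives $\Theta=0$ directly, so (B) is not needed. $\square$

\medskip
To check (A) and (B), we use two properties of $\alpha$. The first is that {\em $\alpha^2$ is concave in each finite gap}. This follows from standard facts about the quasimomentum \cite{MO}. The function $\kappa$ is analytic in the upper half-plane, grows as $O(|\xi|^{1/2})$, and has continuous boundary values $\alpha-i\pi\nu$, where $\nu$ is the integrated density of states. If $\nu=\nu_0$ in the gap, then $(\kappa+i\pi\nu_0)^2$ extends through the gap by reflection and equals $\alpha^2$ there. Since $\nu$ is nondecreasing, Cauchy's formula gives
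\[
(\alpha^2)''(\xi)=-4\int\frac{\alpha(\xi')\,[\nu(\xi')-\nu_0]}{(\xi'-\xi)^3}\,d\xi'\le0 .
\]
Consequently, for $\xi'\le\xi$ in a gap with upper edge $e$,
\begin{equation}\label{conc}
\alpha(\xi')^2\le\alpha(\xi)^2\,\frac{e-\xi'}{e-\xi}.
\end{equation}

The second property is the Hadamard factorization of $\Delta^2-4$, an entire function of order $1/2$. For real $\xi,\xi'\notin\sigma(h)$ it reads
\begin{equation}\label{prod}
\frac{\sinh^2\ell\alpha(\xi)}{\sinh^2\ell\alpha(\xi')}=\prod_{j\ge1}\frac{|\xi-e_j|}{|\xi'-e_j|}.
\end{equation}
For $\mu$ in the first gap of the square lattice, this implies
\begin{equation}\label{high}
\alpha(\eta')\le\alpha(\mu-\eta')\le\alpha(\mu-\eta),\qquad e_3\le\eta'\le\eta .
\end{equation}
Only the first inequality needs proof, and only for $\eta'>e_4$ in a gap. Put $\xi'=\mu-\eta'<e_1$. We have $\eta'-e_i\le e_j-\xi'$ whenever $\mu\le e_i+e_j$. Apply this to $(i,j)=(1,3),(3,1),(2,4),(4,2)$, and note that $|\eta'-e_j|\le e_j-\xi'$ for $j\ge5$. The product (\ref{prod}) with $\xi=\eta'$ is then at most $1$, as claimed. In view of (\ref{high}), condition (B) has to be checked only for $\eta'\le e_3$.

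\medskip
{\em Proof of Theorem 1.} Since $a\le b$, condition (\ref{reach}) holds for small $p_2>0$. So each $Q_j$ enters the band along a real segment, on which $-a\le Q_j\le0$. In case (i), Eq.~(\ref{conc}) gives $\alpha(\mu+Q_j)\le\sqrt2\,\alpha(\mu)$, contradicting Lemma 3.

In case (ii) we have $b\ge(G-W)/2\ge G/4$. Equation (\ref{conc}) and $\alpha(e_2)=0$ give
\begin{equation}\label{one}
\alpha(\xi')<2\alpha(\xi)\quad\text{for}\quad e_2\le\xi'\le\xi,\quad \xi\in[e_2+a,\,e_3-b].
\end{equation}
Next, use (\ref{prod}) with $\xi\in(e_2,e_3)$ and $\xi'=e_1-b$. The factors with $j\ge4$ are below $1$. The first three contribute at most
\[
\frac{(G+W)\,G^2/4}{b(b+W)(b+W+G)}\le\frac{2G^2}{(G-W)(3G+W)}\le\frac87<\Big(\frac98\Big)^2 .
\]
Since $c\sinh x\le\sinh cx$ for $c\ge1$ and $x\geq 0$, we obtain
\begin{equation}\label{two}
\alpha(\xi)\le\tfrac98\,\alpha(e_1-b)\quad\text{for}\quad e_1-b\le\xi\le e_3 .
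\end{equation}
If $\eta\in[e_1,e_2]$, then $\mu-\eta\in[e_2+a,e_3-b]$. If $\eta\ge e_3$, then $\alpha(\mu-\eta)\ge\alpha(e_1-b)$. As $\mu-e_2+Q_j\in[e_2,e_2+a]$, Eqs.~(\ref{one}) and (\ref{two}) give (A). For $\eta\in[e_1,e_2]$ we have $\alpha(\eta')=0$, and (B) follows from (\ref{one}). For $\eta\ge e_3$ and $\eta'\le e_3$, it follows by applying (\ref{two}) to both terms. This contradicts Lemma 3.

It remains to check $G\ge2W$ for $U=V_0\sin^2x$. The edges $e_1,e_2,e_3$ are the ground-state energies on $(0,\pi/2)$ with Neumann-Neumann, Neumann-Dirichlet and Dirichlet-Neumann conditions. Let $\chi_1,\chi_2,\chi_3$ be the positive eigenfunctions. For $i=1,3$, the Wronskian $\chi_i'\chi_2-\chi_i\chi_2'$ is monotone and is nonnegative at both ends, so $\chi_i/\chi_2$ increases. The function $\sin^2x$ also increases, and the Hellmann-Feynman formula gives $de_i/dV_0\ge de_2/dV_0$. Thus $G-2W$ increases with $V_0$, and it suffices to take $V_0=3/2$.

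Consider $2h-V_0=-\partial_x^2-\frac32\cos2x$, with edges $\tilde e_i$. The trial function $\cos x$ gives $\tilde e_2\le\frac14$. The trial functions $1$ and $\sin x$ have mean energies $0$ and $\frac74$, and variances $\frac98$ and $\frac9{16}$. The second eigenvalues in their classes are at least $\frac52$ and $\frac{15}2$. Temple's inequality gives
\[
\tilde e_1\ge-\frac{9/8}{5/2}=-\frac9{20},\qquad
\tilde e_3\ge\frac74-\frac{9/16}{15/2-7/4}=\frac{38}{23}.
\]
Hence $2(G-2W)=\tilde e_3+2\tilde e_1-3\tilde e_2\ge\frac{38}{23}-\frac{33}{20}>0$. $\square$

\medskip
Higher in the gap, $p$ may meet the second band before $q$ meets the first. In a deep lattice the second band is narrow, and we can pass around it in the complex plane.

\medskip
{\em Proof of Theorem 2.} Take a sequence of regular solitons satisfying (\ref{S}), with $V_0\to\infty$ and $a/(a+b)\to s<1$. By Theorem 1, $s\ge1/2$. We show that $s$ can have only one value.

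Measure energies and $|\phi|^2$ in units of $\Omega=\sqrt{2V_0}$, and lengths in units of $\Omega^{-1/2}$. Then $U=\frac\Omega2\sin^2(x/\sqrt\Omega)$ and $\ell=\pi\sqrt\Omega$, and the $j$th band of $h$ shrinks to $j-\frac12$ \cite{DLMF}. Thus $\mu\to1+s$ and $a\to s$. On bounded sets, $\sigma(H)$ tends to $\Lambda=\{-s,1-s,2-s,\dots\}$.

{\em Step 1: a single well.} Let $H_0=-\frac12\nabla_\perp^2+\frac12|\bm r|^2-1$, whose spectrum is $\{0,1,2,\dots\}$. Consider a bounded nonzero solution of $(H_0-s+|\Phi|^2)\Phi=0$. It decays because the potential is confining. It is the ground state of $H_0+|\Phi|^2$, since all higher eigenvalues of that operator are at least $1>s$. Up to a phase it is therefore the unique positive solution $\Phi_s$ \cite{BO}. By comparison, $\Phi_s$ increases strictly with $s$.

Let $M_s(p,q)$ be the operator $L-{\rm diag}(p,q)$ for this problem. Put $A=H_0-s+2\Phi_s^2$, and let $a_1>0$ be its lowest eigenvalue. For $p<a_1$, the operator $M_s(p,q)$ has a kernel exactly when $q$ is an eigenvalue of
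\[
A-\Phi_s^2(A-p)^{-1}\Phi_s^2 .
\]
The lowest eigenvalue $q_s(p)$ is simple by the Perron-Frobenius theorem, and hence analytic. It is concave in $p$ and tends to $-\infty$ as $p\uparrow a_1$. From $A\Phi_s=\Phi_s^3$ we get $q_s(0)=0$ and $q_s'(0)=-1$. So $p+q_s(p)<0$ for $p>0$, and there is a unique $p_s>0$ with $q_s(p_s)=-s$.

The number $s+p_s$ is the largest $E$ for which
\[
\begin{pmatrix}H_0-E&0\\0&H_0\end{pmatrix}+\Phi_s^2\begin{pmatrix}2&1\\1&2\end{pmatrix}\ge0 .
\]
It therefore increases strictly with $s$, and $s+p_s=1$ has at most one root in $(0,1)$. Call this root $s_*$, and put $s_*=1$ if there is none. Testing the inequality on $(c_1\Phi_s,c_2\Phi_s)$ gives $(\gamma-p_s)(\gamma+s)\ge\gamma^2$, where $\gamma=\int\Phi_s^4/\int\Phi_s^2\le s$. Hence $p_s\le s/2$ and $s_*\ge2/3$. From now on let $s\ne s_*$, so that $p_s\notin\Lambda$.

{\em Step 2: limits of modes.} Suppose that modes of our solitons converge to $(p,q)$, with $p,q\notin\Lambda$. We claim that $M_s(p,q)$ has a kernel. The maximum principle gives $|\phi|^2\le\mu$. Normalize $\max|w|=1$. Since $\nabla_\perp^2|w|^2\ge4(V-C)|w|^2$, we have $V\le C$ at a maximum point. That point is thus within a bounded distance of the center of a well.

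Translate this well to the origin. By elliptic estimates, a subsequence of $(\phi,w)$ converges locally to bounded solutions of the single-well equations, with $w\ne0$. The limit $w$ is square integrable, again by confinement. If the limit of $\phi$ were zero, then $p$ or $q$ would lie in $\Lambda$. So the limit is $\Phi_s$ up to a phase, which proves the claim.

{\em Step 3: entering the band.} Choose $p_2<p_s$ so close to $p_s$ that $[p_2,\,p_2+2(q_s(p_2)+s)]$ misses $\Lambda$. Join $0$ to $p_2$ along the real axis, passing the point $1-s$, if necessary, by a small upper semicircle. For small $\epsilon$ and for $p$ near this path, the disc $|q-q_s(p)|\le\epsilon$ misses $\Lambda$, and $M_s(p,q)$ is invertible on its boundary.

By Step 2, $D$ has no zeros on these circles for large $\Omega$. Its zeros inside are then the roots of a monic polynomial with analytic coefficients, and each $Q_j$ is one of the roots near $p=0$. It continues along the real parts of the path by Rellich's lemma. It continues along the semicircle once the radius is adjusted to avoid finitely many branch points. Throughout, $|Q_j-q_s|<\epsilon$.

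By Lemma 2, $Q_j$ is a branch with $p+Q_j<0$ on a fixed initial interval $(0,p_3]$. On the rest of the path, ${\rm Re}(p+Q_j)\in(-a,0)$ if $\epsilon$ is small and $\Omega$ is large. By (\ref{S}), ${\rm Im}(p+Q_j)$ cannot vanish at nearby points with ${\rm Im}\,p>0$, so it stays negative. Hence $Q_j$ is a branch near $p_2$. Condition (\ref{reach}) holds by the choice of $p_2$. So $Q_j$ enters the band, along a path on which it is bounded uniformly in $\Omega$.

{\em Step 4: conditions (A) and (B).} The discriminant has one zero $\zeta_j$ in each band. Comparison with $U=0$ gives $\zeta_j\ge(j-1)^2/(2\Omega)$, so $\sum_j(1+\zeta_j)^{-1}=O(\sqrt\Omega)$. From $\Delta(\xi)/\Delta(-1)=\prod_j(\zeta_j-\xi)/(\zeta_j+1)$ we obtain
\[
\log|\Delta(\xi)|\le\log\Delta(-1)+O(\sqrt\Omega)
\]
on bounded subsets of $\mathbb C$. Equality holds, with an error of the same order, at a fixed distance from $\frac12,\frac32,\dots$. Since $U\ge\Omega/4$ on half of the period, comparison also gives $\log\Delta(-1)\ge c\,\Omega$.

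Now $e^{\ell\alpha}-1\le|\Delta|\le2e^{\ell\alpha}$. The minimum defining $\rho_0$ is attained at $\mu-\eta\in[e_2+a,e_3-b]$ or at $\mu-\eta=e_1-b$, and these points tend to $s\pm\frac12$. It follows that $\rho_0\sim\alpha(-1)$, and that $\alpha\le(1+o(1))\rho_0$ on bounded sets. This gives (A), and also (B) for $\eta'\le e_3$. Lemma 3 yields a contradiction. $\square$

\medskip
The instability is also nonlinear. Consider a 2D soliton covered by either theorem. In the rotating frame, the time-one map for $e^{i\mu t}\Psi-\phi$ is smooth near zero in the algebra $H^2(\mathbb R^3)$. Cutting off the unstable mode slowly in $z$ shows that $e^{-i\omega}$ lies in the spectrum of its derivative. A fixed point of a $C^2$ map on a Banach space is unstable if the derivative has spectral radius above $1$ \cite{HPW}. So there are arbitrarily small perturbations in $H^2(\mathbb R^3)$ that grow to a fixed size.

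The same holds in every sufficiently long periodic box along $z$, even modulo the phase of $\phi$. By Rouch\'e's theorem the unstable wavenumbers form an open set, so such a box admits one of them. We then apply the same criterion to the map induced on the slice ${\rm Re}\langle i\phi,\Psi\rangle=0$, whose derivative retains the eigenvalue $e^{-i\omega}$.

In conclusion, for a cloud that is uniform along the lattice-free direction, the stability question of Ref.~\cite{OK} has a negative answer in the lower half of the first gap for all $V_0\ge3/2$. In the deep-lattice limit the answer is negative at all but at most one position in the gap. The numerical results of Ref.~\cite{YGMC} indicate that, at least in 1D lattices, some restriction on $\mu$ is needed at fixed depth. Our argument gives no lower bound on the growth rate. It does not treat a trap along $z$, the upper half of the gap at moderate depth, or the point $s_*$, where the phonon resonates with two bands at once.

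\end{document}
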